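\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Milnor's Vanishing Conjecture for Simplexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a spherical or hyperbolic simplex contains a ball whose radius is a quarter of the distance from its angle Gram matrix to the set of Euclidean ones. This gives a short and elementary proof of the theorem of Guo and Luo, conjectured by Milnor, on the zeros of the extended volume function.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Milnor's conjecture}

Milnor \cite{Mi} made a conjecture in two parts about the volume of a spherical or hyperbolic simplex as a function of its dihedral angles. The first part, proved by Luo \cite{Lu2}, says that this function extends continuously to the closure of its domain. The second part, proved by Guo and Luo \cite{GL}, says that the zeros of the extension are exactly the limits of angles of Euclidean simplexes. Our aim is a simpler proof of the second part.

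Fix $n\geq 2$. For an $n$-simplex, let $\theta_{ij}$ be the dihedral angle formed by the codimension-1 faces numbered $i$ and $j$, and put $\theta_{ii}=\pi$. The \emph{angle Gram matrix} of the simplex is $A=[-\cos\theta_{ij}]$. As in \cite{GL}, we write $\mathcal{X}_{n+1}$, $\mathcal{Y}_{n+1}$ and $\mathcal{Z}_{n+1}$ for the sets of these matrices in spherical, hyperbolic and Euclidean geometry, and we take closures in $\mathbf{R}^{(n+1)\times(n+1)}$. Luo's theorem states that the volume function on $\mathcal{X}_{n+1}\cup\mathcal{Y}_{n+1}$ has a continuous extension
$$V:\overline{\mathcal{X}}_{n+1}\cup\overline{\mathcal{Y}}_{n+1}\to\mathbf{R}.$$

\begin{theorem}[Guo--Luo \cite{GL}]\label{main}
Let $A\in\overline{\mathcal{X}}_{n+1}\cup\overline{\mathcal{Y}}_{n+1}$. Then $V(A)=0$ if and only if $A\in\overline{\mathcal{Z}}_{n+1}$.
\end{theorem}

The earlier arguments pass to a degenerate limit and then analyze it. The proof in \cite{GL} describes the limits of normal vectors of Euclidean simplexes by an induction and a perturbation. It then uses compactness and a case analysis for limits of normal vectors in Minkowski space, together with integral formulas from \cite{Lu2} for $V$ at boundary points. Rivin \cite[Section 6]{Ri} gave a briefer argument, written for hyperbolic space, which extracts a limit simplex by compactness. It needs two further facts whose verification is left to the reader: the volumes converge to the volume of the limit, and the limiting angles of a lower-dimensional limit are limits of Euclidean angles.

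The proof below involves no degenerate simplex and no volume formula. From \cite{Lu2} we take only the existence of $V$, which the statement of Theorem \ref{main} presupposes.

\subsection*{An estimate for angle Gram matrices}

For $A=[a_{ij}]$ put
$$\|A\|=\max_{i,j}|a_{ij}|,\qquad
\delta(A)=\inf\{\|A-G\| : G\in\mathcal{Z}_{n+1}\}.$$
The function $\delta$ is continuous, and its zero set is $\overline{\mathcal{Z}}_{n+1}$. The harder direction of Theorem \ref{main} follows at once from the next result.

\begin{theorem}\label{ball}
A spherical or hyperbolic $n$-simplex with angle Gram matrix $A$ contains a ball of radius $\delta(A)/4$.
\end{theorem}

The idea is the same in both geometries. We translate all the normal vectors of the simplex by one vector, so that they become normal vectors of a Euclidean simplex. The size of the translation is controlled by the radius of a ball in the simplex.

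The closest constructions are those of Au, Luo and Stong \cite{ALS}, made in order to compare dihedral angles in the three geometries. In the hyperbolic case our Euclidean simplex is the one in \cite[Section 3]{ALS}, and the identity (\ref{cosine}) is a form of the inradius cosine law of Duchesne and Simon \cite[Proposition 2.2]{DS}. In the spherical case, \cite[Section 4]{ALS} starts from the same center as we do, but moves the normal vectors along great circles and then perturbs the resulting configuration, which may be degenerate. Our translation avoids both steps. Inscribed balls also appear in \cite{Lu2} and \cite{GL}.

Section 2 collects the standard facts about normal vectors. Section 3 contains the proof of Theorem \ref{ball}, from which Theorem \ref{main} is deduced in section 4.

\section{normal vectors of simplexes}

Put $\varepsilon=1$ in the spherical case and $\varepsilon=-1$ in the hyperbolic case, and equip $\mathbf{R}^{n+1}$ with the form
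$$\langle x,y\rangle=x_1y_1+\dots+x_ny_n+\varepsilon x_{n+1}y_{n+1}.$$
The two spaces are $S^n=\{\langle x,x\rangle=1\}$ and $H^n=\{\langle x,x\rangle=-1,\ x_{n+1}>0\}$ respectively. A positive definite inner product is also written $x\cdot y$, with norm $|x|$.

We recall the usual description of a simplex in these models (see \cite{Ra}). An $n$-simplex $\sigma$ is the intersection of $S^n$ or $H^n$ with the cone $C$ of non-negative combinations of its $n+1$ linearly independent vertices. Its inward unit normal vectors $v_1,\dots,v_{n+1}$ form a basis of $\mathbf{R}^{n+1}$, and
$$C=\{x:\langle v_i,x\rangle\geq0\text{ for all }i\},\qquad A=[\langle v_i,v_j\rangle].$$
For $p\in\sigma$, the distance $d_i$ from $p$ to the hyperplane of the $i$-th face satisfies
\begin{equation}\label{dist}
\sin d_i=\langle v_i,p\rangle\ \text{ in }S^n,\qquad
\sinh d_i=\langle v_i,p\rangle\ \text{ in }H^n,
\end{equation}
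and $\sigma$ contains the ball of radius $\min_i d_i$ about $p$.

The angle Gram matrix of a Euclidean simplex is likewise the Gram matrix of its inward unit normal vectors. We recognize such vectors by a well-known criterion (compare \cite{Lu1} and \cite[Lemma 4]{GL}), whose proof takes a few lines.

\begin{lemma}\label{euclid}
Let $u_1,\dots,u_{n+1}$ be vectors in an $n$-dimensional Euclidean vector space $E$. Suppose that $y=0$ is the only vector in $E$ with $u_i\cdot y\geq0$ for all $i$. Then the $u_i$ are non-zero and
$$\left[\frac{u_i\cdot u_j}{|u_i|\,|u_j|}\right]\in\mathcal{Z}_{n+1}.$$
\end{lemma}

\begin{proof}
The polyhedron $P=\{y\in E: u_i\cdot y\geq-1\text{ for all }i\}$ is a neighborhood of $0$. By hypothesis, the function $\max_i(-u_i\cdot y)$ has a minimum $c>0$ on the unit sphere, so $|y|\leq1/c$ on $P$. A bounded $n$-dimensional convex polyhedron has at least $n+1$ codimension-1 faces, with equality only for a simplex. Hence $P$ is a simplex, and each of the $n+1$ inequalities defines a codimension-1 face, with inward normal vector $u_i$.
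\end{proof}

\section{proof of theorem \ref{ball}}

Let $\sigma$, $C$, $v_i$ and $A=[a_{ij}]$ be as in section 2.

\subsection*{Spherical case}

The convex hull $K$ of the basis $v_1,\dots,v_{n+1}$ in $\mathbf{R}^{n+1}$ is $n$-dimensional and does not contain $0$. Let $q$ be the point of $K$ nearest to $0$. By convexity $(v_i-q)\cdot q\geq0$, so the point $p=q/|q|$ satisfies $v_i\cdot p\geq|q|$ for all $i$. By (\ref{dist}), $\sigma$ contains the ball of radius $|q|$ about $p$. It remains to show that $\delta(A)\leq4|q|$.

Take any $w$ in the relative interior of $K$, and put
$$u_i=v_i-w.$$
The convex hull $K-w$ of these vectors is a neighborhood of $0$ in an $n$-dimensional subspace $E$. A linear function on $E$ which is non-negative at every $u_i$ is therefore non-negative near $0$, and so is zero. By Lemma \ref{euclid}, the Gram matrix $G$ of the unit vectors $\hat u_i=u_i/|u_i|$ lies in $\mathcal{Z}_{n+1}$. Since $|v_i|=1$,
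$$|\hat u_i-v_i|\leq|\hat u_i-u_i|+|w|=\bigl|\,|v_i|-|u_i|\,\bigr|+|w|\leq2|w|,$$
and consequently
$$|\hat u_i\cdot\hat u_j-v_i\cdot v_j|\leq|\hat u_i-v_i|+|\hat u_j-v_j|\leq4|w|.$$
Thus $\delta(A)\leq\|A-G\|\leq4|w|$. Letting $w$ tend to $q$ gives $\delta(A)\leq4|q|$.

\subsection*{Hyperbolic case}

Since the $v_i$ form a basis, there is a vector $z$ with $\langle v_i,z\rangle=1$ for all $i$. It is a non-zero vector of $C$, so some positive multiple $p=sz$ lies in $\sigma$. Write $s=\sinh r$. Then $\langle v_i,p\rangle=\sinh r$ for all $i$, and by (\ref{dist}), $\sigma$ contains the ball of radius $r$ about $p$. We show that $\delta(A)\leq 2r$.

Put
$$u_i=v_i+sp.$$
As $\langle p,p\rangle=-1$, we have $\langle u_i,p\rangle=0$ and $\langle u_i,u_j\rangle=a_{ij}+s^2$. In particular the $u_i$ lie in $E=p^\perp$, the tangent space of $H^n$ at $p$, which is Euclidean of dimension $n$.

Suppose that $y\in E$ and $\langle u_i,y\rangle\geq0$ for all $i$. Since $\langle v_i,y\rangle=\langle u_i,y\rangle$, the vector $y$ lies in $C$, so it is a non-negative combination of the vertices. Every vertex $x$ satisfies $\langle x,p\rangle\leq-1$, while $\langle y,p\rangle=0$. Hence $y=0$. Lemma \ref{euclid} now gives a matrix $G=[g_{ij}]\in\mathcal{Z}_{n+1}$ with
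\begin{equation}\label{cosine}
g_{ij}=\frac{a_{ij}+s^2}{1+s^2}=a_{ij}+(1-a_{ij})\tanh^2r.
\end{equation}
Since $|a_{ij}|\leq1$, we obtain $\delta(A)\leq\|A-G\|\leq2\tanh^2r\leq2r$. \qed

\section{proof of theorem \ref{main}}

\subsection*{Necessity}

Let $b(\rho)$ be the smaller of the volumes of the balls of radius $\rho$ in $S^n$ and in $H^n$. This function is continuous for $\rho\geq0$ and positive for $\rho>0$. By Theorem \ref{ball},
$$V(A)\geq b\bigl(\delta(A)/4\bigr)$$
on $\mathcal{X}_{n+1}\cup\mathcal{Y}_{n+1}$. Both sides are continuous, so the inequality holds on the closure as well. If $V(A)=0$, it forces $\delta(A)=0$, that is, $A\in\overline{\mathcal{Z}}_{n+1}$.

\subsection*{Sufficiency}

We shrink a Euclidean simplex to a point in the projective model. Let $G=[g_{ij}]\in\mathcal{Z}_{n+1}$, and realize it by a simplex $P\subset\mathbf{R}^n$ whose inscribed ball is the unit ball about $0$. If $u_1,\dots,u_{n+1}$ are its inward unit normal vectors, then
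$$P=\{y:u_i\cdot y\geq-1\text{ for all }i\},\qquad g_{ij}=u_i\cdot u_j.$$
Fix either sign $\varepsilon$. For $t>0$ so small that $tP$ lies in the open unit ball, the cone over $tP\times\{1\}$ cuts out a simplex $\sigma_t$ in $S^n$ or $H^n$. The linear function
$$(y,h)\longmapsto u_i\cdot y+th=\langle(u_i,\varepsilon t),(y,h)\rangle$$
is non-negative on this cone and vanishes on its $i$-th face. So the vectors $(u_i,\varepsilon t)$ are inward normal vectors of $\sigma_t$, and its angle Gram matrix is
$$A_t=\left[\frac{g_{ij}+\varepsilon t^2}{1+\varepsilon t^2}\right].$$
(For $\varepsilon=1$ this path of matrices also occurs in \cite[Section 2]{ALS}.) As $t\to0$, the matrix $A_t$ tends to $G$, while $\sigma_t$ shrinks to the point $(0,\dots,0,1)$ and its volume tends to $0$. Since this holds for both signs, $G\in\overline{\mathcal{X}}_{n+1}\cap\overline{\mathcal{Y}}_{n+1}$ and $V(G)=\lim_{t\to0}V(A_t)=0$. Thus $V$ is defined on all of $\overline{\mathcal{Z}}_{n+1}$, and by continuity it vanishes there. \qed

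\end{document}
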